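\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cyc}[1]{\langle #1 \rangle}

\begin{document}

\title{Strongly real classes and orthogonal representations of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
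\maketitle

\begin{abstract}
We count the strongly real classes of an arbitrary finite group $G$ by orthogonal representations. Over a suitable $2$-adic ring, the representations induced from faithful characters of cyclic subgroups have as many distinct indecomposable summands as $G$ has classes. We prove that the summands which preserve a unimodular symmetric form are as numerous as the strongly real classes. Moreover, $g$ is strongly real if and only if every representation induced from a linear character of $\cyc{g}$ preserves such a form. For $g$ of odd order we determine when these induced representations are realizable over $\RR$, and in $\U(n,\FF_q)$ this happens exactly when $g$ is strongly real. We also show that the character table and the Frobenius--Schur indicators together do not determine the number of strongly real classes.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group. We call $g \in G$ \emph{real} if $t^{-1}gt = g^{-1}$ for some $t \in G$, and \emph{strongly real} if such a $t$ can be chosen with $t^2=1$. By Brauer's permutation lemma, $G$ has as many real classes as self-dual irreducible complex representations. One would like to know which representations are related to the strongly real classes in the same way. The obvious candidates are the irreducible representations realizable over $\RR$, but the two numbers already differ for the quaternion group. The question was studied by Gow \cite{Go79}, and Gates, Singh, and Vinroot \cite{GSV} name it as a long-term aim of the subject.

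Much is known for particular groups. Strongly real elements are classified in the unitary groups \cite{GSV} and the symplectic groups \cite{SP} of odd characteristic. Building on \cite{TZ, VG}, Vinroot \cite{Vi} proved Tiep's conjecture that all elements of a finite simple group are strongly real if and only if all of its complex representations are realizable over $\RR$. Kaur and Kulshrestha \cite{KK} showed that both implications fail for $2$-groups. For arbitrary groups, the closest earlier result is a theorem of Gow and Murray \cite{GM}, which rests on work of Gow and Willems \cite{GW}. It states that the strongly real classes \emph{of odd order} are as numerous as the projective indecomposable modules of quadratic type in characteristic $2$.

Our main result, Theorem \ref{Main}, gives an answer for all classes of all finite groups. Induce the faithful linear characters of the cyclic subgroups to $G$, working over a sufficiently large $2$-adic ring, and call the indecomposable summands \emph{basic lattices}. There are as many basic lattices as classes, and as many self-dual ones as real classes. We prove that the number of basic lattices which preserve a unimodular symmetric form is the number of strongly real classes. Those which preserve a unimodular alternating form count the classes of elements $g$ inverted by some $t$ whose square is the involution in $\cyc{g}$. Theorem \ref{Criterion} is the corresponding test for a single element. It yields an integral form of Tiep's conjecture which holds for every finite group (Corollary \ref{Tiep}).

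The integral structure matters. For $g$ of odd order, complex representations detect whether $g$ is inverted by some $t$ with $t^2$ in the derived group of $C_G(g)$ (Theorem \ref{Complex}). This is equivalent to strong reality in the unitary groups, but not in the symplectic groups. In Theorem \ref{NoGo} we construct two groups with the same character table and the same indicators, only one of which has all of its classes strongly real.

The paper is arranged as follows. Section \ref{Lattices} collects facts on lattices and forms. In Section \ref{Reduction} we reduce the problem to the centralizer of a $2$-element. We use the Brauer construction of Brou\'e \cite{Br}, in a form suited to the linear source modules of Boltje \cite{Bo}, and we keep track of the sign of a form, which reduction modulo $2$ would otherwise lose. In Section \ref{Involutions} we prove a version of the Gow--Murray theorem for an invariant set of involutions outside a subgroup of index $2$. The use of involutions and traces there follows \cite{GW, GM}, and the part of Theorem \ref{Main}(iii) concerning classes of odd order is in essence the theorem of \cite{GM}. Section \ref{Results} contains the main results, and Section \ref{Table} contains the two groups just mentioned. The classification of finite simple groups is not used.

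\section{Lattices and invariant forms} \label{Lattices}

\subsection{Lattices}

Let $\cO$ be a complete discrete valuation ring of characteristic $0$, with maximal ideal $\fp$ and algebraically closed residue field $k$ of characteristic $2$. We assume that $\cO$ contains a primitive $|G|$-th root of unity $\zeta$, and we regard $\mathbb{Z}[\zeta]$ as a subring of both $\cO$ and $\mathbb{C}$. Every root of unity of $2$-power order is congruent to $1$ modulo $\fp$.

A \emph{lattice} is an $\cO G$-module which is free of finite rank over $\cO$. Indecomposable lattices have local endomorphism rings, and the Krull--Schmidt theorem holds. We use the following standard facts \cite[Sections 3 and 4]{Th}.

\begin{proposition} \label{Idem}
Let $L$ be a lattice, let $\Lambda = \End_{\cO G}(L)$, and let $r: \Lambda \to A$ be a surjective homomorphism of $\cO$-algebras.
\begin{enumerate}
\item[(i)] The map $f \mapsto fL$ induces a bijection from the conjugacy classes of primitive idempotents of $\Lambda$ to the isomorphism classes of indecomposable summands of $L$. For primitive $f$ and $f'$, an element of $f' \Lambda f$ is an isomorphism $fL \to f'L$ if and only if it lies outside $\rad(\Lambda)$.
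\item[(ii)] We have $r(\rad(\Lambda)) \subseteq \rad(A)$. The map $r$ induces a bijection from the conjugacy classes of primitive idempotents of $\Lambda$ outside $\ker r$ to the conjugacy classes of primitive idempotents of $A$.
\end{enumerate}
\end{proposition}

\subsection{Invariant forms}

A \emph{form} on a lattice means a $G$-invariant $\cO$-bilinear form. It is \emph{unimodular} if its determinant is a unit. For $\eps = \pm 1$, a form $B$ is \emph{$\eps$-symmetric} if $B(n,m) = \eps B(m,n)$ for all $m, n$. A lattice has \emph{type} $\eps$ if it carries a unimodular $\eps$-symmetric form. We also call lattices of type $+1$ \emph{orthogonal}, and those of type $-1$ \emph{symplectic}.

In parallel, we say that $g \in G$ has \emph{type} $+1$ if it is strongly real. We say that $g$ has \emph{type} $-1$ if it has even order and is inverted by some $t$ such that $t^2$ is the involution in $\cyc{g}$. A lattice or an element may have both types, or neither.

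An irreducible complex character is \emph{quaternionic} if its Frobenius--Schur indicator is $-1$. A complex representation is realizable over $\RR$ if and only if its character is real-valued and contains each quaternionic character with even multiplicity. This is the case for the character of an orthogonal lattice. The character of a symplectic lattice is real-valued, and contains each irreducible character of indicator $+1$ with even multiplicity.

The next lemma is well known.

\begin{lemma} \label{Parity}
Let $M$ be a lattice of type $\eps$, and let $N$ be an indecomposable lattice. Then $N$ and its dual $N^*$ have the same multiplicity as summands of $M$. If $N$ is self-dual but does not have type $\eps$, then this multiplicity is even.
\end{lemma}
\begin{proof}
Write $M = N_1 \oplus \cdots \oplus N_l$ with each $N_i$ indecomposable, and let $B_{ij}: N_j \to N_i^*$ be the components of a unimodular $\eps$-symmetric form. If some $B_{ii}$ is an isomorphism, then $N_i$ has type $\eps$ and splits off as an orthogonal summand.

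Suppose that no $B_{ii}$ is an isomorphism. Since $\End(N_1^*)$ is local, $B_{1j}$ is an isomorphism for some $j \neq 1$. Then $B_{j1}$ is an isomorphism, and so is $B_{j1} - B_{jj}B_{1j}^{-1}B_{11}$. Hence the form is unimodular on $N_1 \oplus N_j \cong N_1 \oplus N_1^*$, which splits off. By induction, $M$ is a sum of indecomposable lattices of type $\eps$ and lattices $X \oplus X^*$.
\end{proof}

\subsection{Basic lattices}

Let $\psi$ be a linear character of a subgroup $K$. The lattice $\Ind_K^G \psi$ has a generator $e$ with $ae = \psi(a)e$ for $a \in K$, and a basis of vectors $ge$ indexed by $G/K$.

\begin{lemma} \label{Bt}
Suppose that $t$ normalizes $K$, and that $\psi(t^{-1}at) = \psi(a)^{-1}$ for all $a \in K$. Then
$$ B_t(ge, he) = \begin{cases} \psi(a) & \text{if } g^{-1}h = ta \text{ with } a \in K, \\ 0 & \text{otherwise} \end{cases}$$
defines a unimodular form on $\Ind_K^G \psi$, whose transpose is $B_{t^{-1}}$. If $t^2 \in K$, then $\psi(t^2) = \pm 1$ and $B_t$ is $\psi(t^2)$-symmetric.
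\end{lemma}
\begin{proof}
Replacing $g$ by $gb$, or $h$ by $hb$, with $b \in K$, multiplies the right side by $\psi(b)$. So $B_t$ is well defined. It is invariant, and its Gram matrix is monomial with unit entries. If $h^{-1}g = ta$, then $g^{-1}h = t^{-1}(ta^{-1}t^{-1})$ and $\psi(ta^{-1}t^{-1}) = \psi(a)$, which gives the transpose. If $t^2 \in K$, then $\psi(t^2) = \psi(t^2)^{-1}$, and $ta = t^{-1}(t^2a)$ shows that $B_{t^{-1}} = \psi(t^2)B_t$.
\end{proof}

A \emph{basic lattice} is an indecomposable summand of $\Ind_{\cyc{g}}^G \omega$, for some $g \in G$ and some faithful linear character $\omega$ of $\cyc{g}$. Let $\cM(G)$ be the set of their isomorphism classes.

For a $2$-element $x$ of order $|x|$, put $\xi_x = \zeta^{|G|/|x|}$. Let $\omega_x$ be the character of $\cyc{x}$ with $\omega_x(x) = \xi_x$, and put
$$ L(x) = \Ind_{\cyc{x}}^G \omega_x.$$
Then $L(x)^* \cong L(x^{-1})$. If $\omega$ is faithful on $\cyc{g}$, then its restriction to the Sylow $2$-subgroup of $\cyc{g}$ is $\omega_x$ for a suitable generator $x$ of that subgroup. Since $\cyc{x}$ has odd index in $\cyc{g}$, the lattice $\Ind_{\cyc{g}}^G \omega$ is a summand of $L(x)$. So the basic lattices are exactly the indecomposable summands of the lattices $L(x)$.

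\section{Reduction to centralizers} \label{Reduction}

Fix a $2$-element $x$, and write
$$\xi = \xi_x, \qquad C = C_G(x), \qquad A = k[C/\cyc{x}].$$
On any group algebra, $a \mapsto a^*$ denotes the linear extension of inversion.

For a lattice $M$, put $M_x = \{ m \in M \mid xm = \xi m\}$. If $x \neq 1$, put
$$ T(M) = \{ m + \xi^{-1}xm \mid m \in M, \ x^2 m = \xi^2 m \} \subseteq M_x,$$
and if $x=1$, put $T(M) = 0$. Define
$$ M[x] = M_x/(\fp M_x + T(M)).$$
Since $\xi \equiv 1 \pmod{\fp}$, this is an $A$-module, and $M \mapsto M[x]$ is an additive functor.

\begin{lemma} \label{Quot}
Let $x'$ be a $2$-element with $L(x')[x] \neq 0$. Then $|x| \leq |x'|$, with equality only if $x$ and $x'$ are conjugate. Also, $L(x)[x]$ is the regular $A$-module, generated by the image of $e$.
\end{lemma}
\begin{proof}
Let $e'$ be the generator of $L(x')$. The group $\cyc{x}$ permutes the lines $\cO ge'$, and we may compute $L(x')[x]$ one orbit at a time. Consider the orbit of a line $\cO v$, and suppose it has length $l>1$. Any $\xi$-eigenvector in its span is a multiple of $\sum_{i<l} \xi^{-i}x^iv$, and lies in $T(L(x'))$. So this orbit contributes nothing. A fixed line contributes a copy of $k$ if $x$ acts on it by $\xi$, and nothing otherwise.

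Thus $L(x')[x]$ has a basis indexed by the cosets $g\cyc{x'}$ such that $g^{-1}xg \in \cyc{x'}$ and $\omega_{x'}(g^{-1}xg) = \xi$. If $|x| = |x'|$, this condition says that $g^{-1}xg = x'$, because $\omega_{x'}$ is faithful. Both statements follow.
\end{proof}

Write $L = L(x)$ and $\Lambda = \End_{\cO G}(L)$, and identify $L[x]$ with $A$. An endomorphism $\phi$ is determined by $\phi(e)$, which may be any element of $L_x$. If $\alpha \in A$ is the image of $\phi(e)$, then $\phi$ acts on $L[x]$ as right multiplication by $\alpha$. So $r(\phi) = \alpha^*$ defines a surjective algebra homomorphism
$$ r: \Lambda \longrightarrow A.$$
For an idempotent $f \in \Lambda$, we have $(fL)[x] \neq 0$ if and only if $r(f) \neq 0$.

Let $\cM_x$ be the set of isomorphism classes of indecomposable summands $N$ of $L$ with $N[x] \neq 0$. By Proposition \ref{Idem}, these are parametrized by the simple $A$-modules $S$. Namely, $N_S = fL$, where $f$ is a primitive idempotent with $r(f)S \neq 0$. A primitive idempotent of $A$ has rank one on the simple module to which it belongs. Hence, for any idempotent $f \in \Lambda$,
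\begin{equation} \label{Mult}
\text{the multiplicity of $N_S$ in $fL$ is } \dim r(f)S.
\end{equation}

\begin{proposition} \label{Union}
The set $\cM(G)$ is the disjoint union of the sets $\cM_x$, as $x$ runs over representatives of the classes of $2$-elements. If $L(x)$ has a self-dual summand $M$ with $M[x] \neq 0$, then $x$ is real.
\end{proposition}
\begin{proof}
Let $N$ be a basic lattice. Choose $x$ of least order such that $N$ is a summand $fL$ of $L = L(x)$, and suppose that $r(f) = 0$. Since $f \notin \fp\Lambda$, we have $x \neq 1$. Then $f = \phi_1 + \phi_2$, where $\phi_1 \in \fp \Lambda$ and $\phi_2(e) = m + \xi^{-1}xm$ with $x^2m = \xi^2m$. If $e'$ is the generator of $L(x^2)$, then $\phi_2$ is the composite
$$ L \longrightarrow L(x^2) \longrightarrow L, \qquad e \mapsto e' + \xi^{-1}xe', \qquad e' \mapsto m.$$
As $f\phi_2f$ is a unit of the local ring $f\Lambda f$, it follows that $N$ is a summand of $L(x^2)$. This contradicts the choice of $x$, so $N \in \cM_x$.

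The union is disjoint by Lemma \ref{Quot}. Finally, a self-dual summand $M$ of $L(x)$ is also a summand of $L(x^{-1})$, so the last statement follows from the same lemma.
\end{proof}

For the rest of this section, assume that $x$ is real, and put $I = \{t \in G \mid t^{-1}xt = x^{-1}\}$. So as to include the case $x^2=1$, in which $I=C$, we define
$$ \Gamma = \{ (g, \delta) \in G \times \{\pm 1\} \mid g^{-1}xg = x^{\delta} \} \big/ \cyc{(x,1)}.$$
This group has the subgroup $\Gamma^+ = C/\cyc{x}$ of index $2$. We identify its other coset $\Gamma^-$ with $I/\cyc{x}$, and we write $A^- = k\Gamma^-$.

For $t \in I$, the square $t^2$ depends only on $t\cyc{x}$. If $t^2 \in \cyc{x}$, then $t^4=1$. So the involutions in $\Gamma^-$ fall into the two conjugation-invariant sets
$$ \cJ_{\eps} = \{ t\cyc{x} \in \Gamma^- \mid t^2 \in \cyc{x}, \ \omega_x(t^2) = \eps \}, \qquad \eps = \pm 1.$$
Let $\Sigma_{\eps} \subseteq A^-$ be the span of $\cJ_{\eps}$ and all $a + a^*$ with $a \in A^-$. For a form $B$ on $L$, define
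$$ \sigma(B) = \sum_{t \in I/\cyc{x}} \overline{B(e,te)} \; t \in A^-,$$
where the bar denotes reduction modulo $\fp$. The coefficients do not depend on the choice of coset representatives.

\begin{lemma} \label{Sigma}
\begin{enumerate}
\item[(i)] For $\phi, \psi \in \Lambda$, the form $(m,n) \mapsto B(\phi m, \psi n)$ is sent by $\sigma$ to $r(\phi)^* \sigma(B) r(\psi)$.
\item[(ii)] The image under $\sigma$ of the set of $\eps$-symmetric forms on $L$ is $\Sigma_{\eps}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $n \in L_x$ and $t \in I$. Then $x^{-1}tn = \xi tn$, so $B(m + \xi^{-1}xm, tn) = 2B(m,tn)$ for all $m \in L$. The same argument applies in the other variable. So for $m, n \in L_x$, the value of $B(m,tn)$ modulo $\fp$ depends only on the images of $m$ and $n$ in $A$. If $\phi(e)$ and $\psi(e)$ have images $\sum \alpha_c c$ and $\sum \beta_d d$, we obtain
$$ \overline{B(\phi e, t\psi e)} = \sum_{c,d} \alpha_c \beta_d \, \overline{B(e, c^{-1}tde)}.$$
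This is the coefficient of $t$ in $r(\phi)^*\sigma(B)r(\psi)$.

(ii) Let $B$ be $\eps$-symmetric. Then $B(e,t^{-1}e) = B(te,e) = \eps B(e,te)$, so $\sigma(B)^* = \sigma(B)$. If $t^2 \in \cyc{x}$, then $t^{-1}e = \omega_x(t^2)te$. Since $\cO$ has characteristic $0$, it follows that $B(e,te) = 0$ unless $\omega_x(t^2) = \eps$. Thus $\sigma(B) \in \Sigma_{\eps}$.

Conversely, the forms of Lemma \ref{Bt} satisfy $\sigma(B_t) = t$. The form $B_t + \eps B_{t^{-1}}$ is always $\eps$-symmetric, and so is $B_t$ when $t\cyc{x} \in \cJ_{\eps}$. The images of these forms span $\Sigma_{\eps}$.
\end{proof}

Fix $t_0 \in \Gamma^-$, and define an anti-automorphism of $A$ by $a^{\dagger} = t_0^{-1}a^*t_0$. Its square is inner. For a simple module $S$, let $S^{\dagger}$ be the dual space of $S$, on which $a$ acts as the transpose of $a^{\dagger}$. If a primitive idempotent $f \in A$ belongs to $S$, then $f^{\dagger}$ belongs to $S^{\dagger}$.

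\begin{proposition} \label{Type}
Let $N_S = fL$, with $f$ primitive. Then $N_S^* \cong N_{S^{\dagger}}$. Further, $N_S$ has type $\eps$ if and only if $r(f)^* a\, r(f) \notin t_0\,\rad(A)$ for some $a \in \Sigma_{\eps}$.
\end{proposition}
\begin{proof}
Let $B_0$ be the unimodular form of Lemma \ref{Bt} attached to a representative of $t_0$, so that $\sigma(B_0) = t_0$. Define $f' \in \Lambda$ by $B_0(fm,n) = B_0(m,f'n)$. Then $f'$ is a primitive idempotent, and $B_0$ pairs $fL$ perfectly with $f'L$. By Lemma \ref{Sigma}(i), we have $r(f)^*t_0 = t_0 r(f')$. So $r(f') = r(f)^{\dagger}$, and $N_S^* \cong f'L \cong N_{S^{\dagger}}$.

Any form on $L$ can be written as $B(m,n) = B_0(m, \psi n)$ with $\psi \in \Lambda$. Its restriction to $fL$ is unimodular if and only if $f'\psi f: fL \to f'L$ is an isomorphism. By Lemma \ref{Sigma}(i),
$$ r(f)^*\sigma(B)r(f) = t_0\, r(f'\psi f).$$
If $f'\psi f$ is not an isomorphism, then $r(f'\psi f) \in \rad(A)$ by Proposition \ref{Idem}. If it is an isomorphism, then $f \in \Lambda f'\psi f$. In this case $r(f'\psi f) \notin \rad(A)$, since $r(f)$ is a nonzero idempotent. Every $\eps$-symmetric form on $fL$ is the restriction of one on $L$, so Lemma \ref{Sigma}(ii) completes the proof.
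\end{proof}

\section{Reduction to products of involutions} \label{Involutions}

In this section, $\Gamma$ is any finite group with a subgroup $\Gamma^+$ of index $2$, and $\Gamma^-$ is the other coset. We put $A = k\Gamma^+$ and $A^- = k\Gamma^-$, fix $t_0 \in \Gamma^-$, and define $\dagger$ as above. Let $\cJ \subseteq \Gamma^-$ be a conjugation-invariant set of involutions, possibly empty. Let $\Sigma$ be the span of $\cJ$ and all $a+a^*$ with $a \in A^-$. Expanding $c$ in the group basis shows that
\begin{equation} \label{Stable}
c^*uc \in \Sigma \qquad \text{for all } u \in \cJ \text{ and } c \in A.
\end{equation}

Let $\cS$ be the set of simple $A$-modules with $S \cong S^{\dagger}$. Let $S \in \cS$ afford the matrix representation $\rho$. There is an invertible matrix $X$ with $X\rho(c^{\dagger}) = \rho(c)^{\top}X$ for all $c \in A$. Setting $[t_0 d] = X\rho(d)$ for $d \in A$ defines a linear map $a \mapsto [a]$ on $A^-$ such that
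\begin{equation} \label{Bracket}
[c^*ad] = \rho(c)^{\top}[a]\rho(d) \qquad \text{for } a \in A^- \text{ and } c, d \in A.
\end{equation}
By Schur's lemma, (\ref{Bracket}) determines this map up to a scalar. The map $a \mapsto [a^*]^{\top}$ also satisfies (\ref{Bracket}), so $[a^*]^{\top} = \gamma [a]$ for a scalar $\gamma$ with $\gamma^2=1$. Since $k$ has characteristic $2$, we have $\gamma=1$. Therefore $[u]$ is symmetric for $u \in \cJ$, and $[a+a^*]$ is symmetric with zero diagonal.

Let $\cS_{\cJ}$ be the set of $S \in \cS$ such that $w^{\top}[u]w \neq 0$ for some $u \in \cJ$ and some vector $w$. Equivalently, some $[u]$ with $u \in \cJ$ has a nonzero diagonal entry.

\begin{lemma} \label{Diag}
Let $f \in A$ be a primitive idempotent belonging to the simple module $S$. Then $f^*af \notin t_0\,\rad(A)$ for some $a \in \Sigma$ if and only if $S \in \cS_{\cJ}$.
\end{lemma}
\begin{proof}
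We have $t_0^{-1}f^*af = f^{\dagger}(t_0^{-1}a)f$. This acts as zero on every simple module other than $S$, and also on $S$ unless $S \cong S^{\dagger}$. So we may assume that $S \in \cS$. Let $v$ span the image of $\rho(f)$. By (\ref{Bracket}), we have $f^*af \notin t_0\,\rad(A)$ if and only if $v^{\top}[a]v \neq 0$.

If $S \notin \cS_{\cJ}$, then $v^{\top}[a]v = 0$ for all $a \in \Sigma$. If $w^{\top}[u]w \neq 0$ with $u \in \cJ$, choose $c \in A$ with $\rho(c)v = w$. Then $a = c^*uc$ lies in $\Sigma$ by (\ref{Stable}), and $v^{\top}[a]v \neq 0$.
\end{proof}

Let $\cY$ be the set of classes of odd order in $\Gamma^+$ whose elements are inverted by some element of $\Gamma^-$. These are the classes of odd order fixed by $\dagger$. Let $\cY_{\cJ} \subseteq \cY$ consist of the classes whose elements are inverted by some element of $\cJ$.

Write $\tr_S(g) \in k$ for the trace of $g$ on $S$, which depends only on the odd part of $g$. By Brauer's theorem, the matrix $(\tr_S(y))$, indexed by all simple modules and all classes of odd order in $\Gamma^+$, is square and invertible.

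\begin{proposition} \label{Count}
We have $|\cS| = |\cY|$ and $|\cS_{\cJ}| = |\cY_{\cJ}|$. A class in $\cY$, with representative $y$, lies in $\cY_{\cJ}$ if and only if $\tr_S(y) = 0$ for all $S \in \cS \setminus \cS_{\cJ}$.
\end{proposition}
\begin{proof}
The matrix $(\tr_S(y))$ gives an isomorphism from the $k$-space with basis the simple modules to the space of functions on the classes of odd order. The map $\dagger$ induces an involution $\tau$ on each space, and the isomorphism commutes with $\tau$ since $\tr_{S^{\dagger}}(y) = \tr_S(y^{\dagger})$. Passing to $\ker(1+\tau)/\mathrm{im}(1+\tau)$ on both sides shows that the submatrix $D$ with rows $\cS$ and columns $\cY$ is square and invertible.

Let $S \in \cS$, $t \in \cJ$, and $b \in \Sigma$. By (\ref{Bracket}), we have $[b] = [t]\rho(tb)$. The matrices $[t]^{-1}$ and $[b]$ are symmetric, so in characteristic $2$,
\begin{equation} \label{Trace}
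\tr_S(tb) = \tr\left([t]^{-1}[b]\right) = \sum_i \left([t]^{-1}\right)_{ii} [b]_{ii}.
\end{equation}
If $y$ has odd order and is inverted by $t \in \cJ$, then $u = ty$ is conjugate to $t$. So $y = tu$ with $t, u \in \cJ$. By (\ref{Trace}), it follows that $D$ vanishes in the rows $\cS \setminus \cS_{\cJ}$ and columns $\cY_{\cJ}$. Since $D$ is invertible, $|\cY_{\cJ}| \leq |\cS_{\cJ}|$.

For the reverse inequality, we show that the functions $\tr_S$ with $S \in \cS_{\cJ}$ are linearly independent on $\cY_{\cJ}$. Suppose that $F = \sum_{S \in \cS_{\cJ}} \gamma_S \tr_S$ vanishes on $\cY_{\cJ}$. For $t, u \in \cJ$, the odd part of $tu$ is inverted by $t$, so $F(tu) = 0$. By (\ref{Trace}), we also have $F(t(a+a^*)) = 0$ for $a \in A^-$. Thus $F(tb) = 0$ for all $t \in \cJ$ and $b \in \Sigma$.

Fix $S_0 \in \cS_{\cJ}$. Working in $S_0$, choose $u \in \cJ$ and $w$ with $w^{\top}[u]w = 1$. The quadratic form of $[u]^{-1}$ takes the value $1$ at $[u]w$, so $([u]^{-1})_{ii} \neq 0$ for some $i$. Choose $c \in A$ which acts as zero on all other simple modules, and acts on $S_0$ by the matrix whose $i$-th column is $w$ and whose other columns are zero. Put $b = c^*uc \in \Sigma$. On $S_0$, the matrix $[b]$ is the matrix unit $E_{ii}$. Since $ub \in Ac$, we obtain
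$$0 = F(ub) = \gamma_{S_0} \left([u]^{-1}\right)_{ii}.$$
So $\gamma_{S_0} = 0$, and we conclude that $|\cS_{\cJ}| = |\cY_{\cJ}|$.

It follows that $D$ is block triangular with square diagonal blocks. In particular, the block with rows $\cS \setminus \cS_{\cJ}$ and columns $\cY \setminus \cY_{\cJ}$ is invertible, and so has no zero column. This gives the last statement.
\end{proof}

\section{Main results} \label{Results}

\subsection{Proof of the main theorem}

\begin{theorem} \label{Main}
Let $G$ be any finite group, and count basic lattices up to isomorphism.
\begin{enumerate}
\item[(i)] The number of basic lattices is the number of conjugacy classes of $G$.
\item[(ii)] The number of self-dual basic lattices is the number of real classes.
\item[(iii)] The number of orthogonal basic lattices is the number of strongly real classes.
\item[(iv)] The number of symplectic basic lattices is the number of classes of type $-1$.
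\end{enumerate}
More precisely, for each $2$-element $x$, these equalities hold between the lattices in $\cM_x$ and the classes whose $2$-part is conjugate to $x$.
\end{theorem}
\begin{proof}
By Proposition \ref{Union}, it is enough to prove the last statement. The classes whose $2$-part is conjugate to $x$ are represented by the elements $xy$, where $y$ runs over the classes of odd order in $C = C_G(x)$. Since $\cyc{x}$ is a central $2$-subgroup of $C$, the map $C \to C/\cyc{x}$ is a bijection on elements of odd order, and on their classes. These classes are as numerous as the simple $A$-modules, which proves (i).

If $x$ is not real, then no element $xy$ is real, and no member of $\cM_x$ is self-dual, by Proposition \ref{Union}. So assume that $x$ is real, and let $\Gamma$ and $\cJ_{\eps}$ be as in Section \ref{Reduction}. An element $t$ inverts $xy$ if and only if $t \in I$ and its image in $\Gamma^-$ inverts the image of $y$. Also, $\omega_x(t^2)=1$ means that $t^2=1$, while $\omega_x(t^2) = -1$ means that $t^2$ is the involution in $\cyc{xy}$. So $xy$ is real exactly when the class of $y$ lies in $\cY$, and $xy$ has type $\eps$ exactly when this class lies in $\cY_{\cJ_{\eps}}$.

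By Proposition \ref{Type} and Lemma \ref{Diag}, the lattice $N_S$ is self-dual exactly when $S \in \cS$, and has type $\eps$ exactly when $S \in \cS_{\cJ_{\eps}}$. Parts (ii), (iii), and (iv) now follow from Proposition \ref{Count}.
\end{proof}

For example, the quaternion group of order $8$ has four irreducible complex representations realizable over $\RR$, but only two strongly real classes. Its basic lattices have ranks $8, 4, 2, 2, 2$. The first two are orthogonal, and the last four are symplectic.

We next give a test for a single element.

\begin{theorem} \label{Criterion}
An element $g \in G$ is strongly real if and only if the lattice $\Ind_{\cyc{g}}^G \omega$ is orthogonal for every linear character $\omega$ of $\cyc{g}$. It has type $-1$ if and only if this lattice is symplectic for every $\omega$ which is faithful on the Sylow $2$-subgroup of $\cyc{g}$.
\end{theorem}
\begin{proof}
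Both conditions are necessary by Lemma \ref{Bt}. Conversely, write $g = xy$, with $2$-part $x$ and odd part $y$. Suppose that $M_{\mu} = \Ind_{\cyc{g}}^G(\omega_x \times \mu)$ has type $\eps$ for every linear character $\mu$ of $\cyc{y}$.

We have $M_{\mu} \cong f_{\mu}L(x)$, where $f_{\mu}$ is the idempotent endomorphism
$$ e \longmapsto \frac{1}{|y|} \sum_{h \in \cyc{y}} \mu(h)^{-1} he.$$
The element $r(f_{\mu})$ projects each $A$-module onto the eigenspace of $y$ for the reduction of $\mu(y)^{-1}$. In particular $M_1[x] \neq 0$, so $x$ is real by Proposition \ref{Union}. By (\ref{Mult}), the multiplicities of $N_S$ in the lattices $M_{\mu}$ are the dimensions of the eigenspaces of $y$ on $S$.

By Lemma \ref{Parity} and Proposition \ref{Type}, these dimensions are the same for $S$ and $S^{\dagger}$. Thus $\tr_S(y) = \tr_S(y^{\dagger})$ for every simple module $S$, and the class of $y$ lies in $\cY$. If $S \in \cS \setminus \cS_{\cJ_{\eps}}$, then $N_S$ is self-dual but not of type $\eps$. By Lemma \ref{Parity}, all eigenspaces of $y$ on $S$ then have even dimension, so $\tr_S(y) = 0$. Proposition \ref{Count} shows that the class of $y$ lies in $\cY_{\cJ_{\eps}}$, which means that $g$ has type $\eps$.
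\end{proof}

The following holds without the hypothesis of simplicity which is needed in \cite{Vi}.

\begin{corollary} \label{Tiep}
Every element of a finite group is strongly real if and only if every basic lattice is orthogonal.
\end{corollary}

\subsection{Representations realizable over the real numbers}

We now ask what remains of Theorem \ref{Criterion} when only the complex representation is retained. Closely related uses of induced characters and abelianized centralizers go back to Gow \cite{Go79, Go88}, and the proof below is in the same spirit.

\begin{theorem} \label{Complex}
Let $g \in G$ have odd order, and let $C'$ be the derived group of $C = C_G(g)$. The following are equivalent.
\begin{enumerate}
\item[(i)] Every complex representation induced from a linear character of $\cyc{g}$ is realizable over $\RR$.
\item[(ii)] The element $g$ is real, and $\chi(g)/2$ is an algebraic integer for every quaternionic character $\chi$.
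\item[(iii)] The element $g$ is inverted by some $t$ with $t^2 \in C'$.
\end{enumerate}
The number of quaternionic characters of $G$ is at least the number of real classes of odd order for which these conditions fail.
\end{theorem}
\begin{proof}
By Frobenius reciprocity, (i) says that $g$ is real, and that each eigenvalue of $g$ has even multiplicity in each irreducible representation with quaternionic character. So (i) implies (ii).

Assume (iii), and let $V$ afford a quaternionic character, with invariant alternating form $\langle \ , \ \rangle$. Let $W$ be an eigenspace of $g$ in $V$. Then $\beta(v,w) = \langle v, tw \rangle$ is non-degenerate on $W$, and $\beta(w,v) = -\beta(v,t^{-2}w)$. Taking determinants gives $\det(t^2|_W) = (-1)^{\dim W}$. Since $W$ is $C$-stable and $t^2 \in C'$, the dimension of $W$ is even. So (i) holds.

Now suppose that $g$ is real and that (iii) fails, so that $g \neq 1$. Let $t$ invert $g$. The cosets $(t^{-1}ct)cC'$, with $c \in C$, form a subgroup of $C/C'$. This subgroup contains $t^4C'$. It does not contain $t^2C'$, because $(tc)^2 = t^2(t^{-1}ct)c$. Hence $C$ has a linear character $\varphi$ which is trivial on this subgroup and satisfies $\varphi(t^2) = -1$. Then every $u \in tC$ conjugates $\varphi$ to $\varphi^{-1}$ and satisfies $\varphi(u^2) = -1$.

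Let $E$ be a Sylow $2$-subgroup of $C \cup tC$, and put $P = E \cap C$ and $K = \cyc{g} \times P$. For a linear character $\mu$ of $\cyc{g}$, let $\Psi_{\mu}$ be the character of $\Ind_K^G(\mu \times \varphi|_P)$. Applying Lemma \ref{Bt} to an element of $E \setminus P$ shows that this lattice is symplectic. So $\Psi_{\mu}$ contains the irreducible characters of indicator $+1$ with even multiplicity, and contains complex conjugate characters equally often. Hence, on real classes, $\Psi_{\mu}$ is congruent modulo $\fp$ to a sum of quaternionic characters.

Put $\Theta = \sum_{\mu} \mu(g)^{-1}\Psi_{\mu}$. This is induced from the class function on $K$ which takes the value $|g|\varphi(d)$ at $gd$, for $d \in P$, and vanishes elsewhere. So $\Theta(g) = |C:P|$ is odd, and $\Theta$ vanishes on all other classes of odd order. Thus, among $k$-valued functions on the real classes of odd order, the characteristic function of the class of $g$ lies in the span of the quaternionic characters. This shows that (ii) fails, and it also gives the inequality.
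\end{proof}

\subsection{Unitary and symplectic groups}

In the unitary groups, realizability over $\RR$ detects strong reality for all elements of odd order. When $q$ is odd, these include the unipotent elements, to which the classification in \cite{GSV} reduces.

\begin{corollary} \label{Unitary}
Let $g \in G = \U(n,\FF_q)$ have odd order. Then $g$ is strongly real if and only if every complex representation induced from a linear character of $\cyc{g}$ is realizable over $\RR$. In particular, the number of quaternionic characters of $G$ is at least the number of real classes of odd order which are not strongly real.
\end{corollary}
\begin{proof}
By Theorem \ref{Complex}, it is enough to show that (iii) fails when $g$ is real but not strongly real. A real element is strongly real if its primary components for the eigenvalues $\pm 1$ are \cite[Proposition 3.1]{GSV}. If $q$ is even, then $g$ is semisimple, so there is nothing to prove. Let $q$ be odd. By \cite[Theorem 5.1]{GSV}, there is an even $i$ such that $g$ has an odd number $m$ of Jordan blocks of size $i$ with eigenvalue $1$.

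Let $H$ be the Hermitian form, and restrict to the generalized $1$-eigenspace of $g$, which is non-degenerate. There, $N = g - g^{-1}$ is skew-adjoint and has the same Jordan type as $g-1$. So the space
$$ W = \ker N^i \big/ \left(\ker N^{i-1} + N \ker N^{i+1}\right)$$
has dimension $m$, and carries the non-degenerate sesquilinear form $H(v, N^{i-1}w)$. The centralizer $C$ acts on $W$, and $\det(c|_W) = 1$ for $c \in C'$.

If $t$ inverts $g$, then $tN = -Nt$. So $t$ acts on $W$ and multiplies this form by $(-1)^{i-1} = -1$. Thus $\delta = \det(t|_W)$ satisfies $\delta^{q+1} = (-1)^m = -1$. Since $q+1$ is even, we have $\delta^2 \neq 1$, and so $t^2 \notin C'$.
\end{proof}

The situation in the symplectic groups is different.

\begin{proposition}
Let $q \equiv 3 \pmod 4$, and let $g = \left[\begin{smallmatrix} I_2 & I_2 \\ 0 & I_2 \end{smallmatrix}\right] \in G = \Sp(4,\FF_q)$. Every complex representation induced from a linear character of $\cyc{g}$ is realizable over $\RR$, but the corresponding lattices are not all orthogonal.
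\end{proposition}
\begin{proof}
For an invertible $2$-by-$2$ matrix $X$, put $d(X) = \mathrm{diag}(X, (X^{\top})^{-1}) \in G$. Conjugation by $d(X)$ replaces the upper right block of $g$ by $XX^{\top}$. Choose $a, b \in \FF_q$ with $a^2+b^2=-1$, and take $X = \left[\begin{smallmatrix} a & b \\ b & -a \end{smallmatrix}\right]$. Then $d(X)$ inverts $g$ and has square $d(-I_2)$. Since $-I_2$ is the commutator of the orthogonal matrices $\left[\begin{smallmatrix} 1 & 0 \\ 0 & -1 \end{smallmatrix}\right]$ and $\left[\begin{smallmatrix} 0 & 1 \\ 1 & 0 \end{smallmatrix}\right]$, condition (iii) of Theorem \ref{Complex} holds.

On the other hand, the quadratic form $\langle v, (g-1)v \rangle$ on $\FF_q^4/\ker(g-1)$ is, up to sign, a sum of two squares. So it is anisotropic. An element inverting $g$ multiplies this form by $-1$. If it were an involution, it would have an eigenvector in the quotient with eigenvalue $\pm 1$, and this vector would be isotropic. So $g$ is not strongly real, and Theorem \ref{Criterion} applies.
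\end{proof}

\section{Remarks on the character table} \label{Table}

We finally show that no formula involving only the character table and the indicators can count the strongly real classes. Like the examples of \cite{KK}, our groups are built from quadratic maps.

\begin{theorem} \label{NoGo}
There are groups $G_0$ and $G_1$ of order $2^9$ with the same character table, and with all Frobenius--Schur indicators equal to $1$, such that every element of $G_1$ is strongly real but some element of $G_0$ is not.
\end{theorem}
\begin{proof}
Let $\mathrm{Tr}: \FF_4 \to \FF_2$ be the trace. Write $a_1, a_2 \in \FF_2$ for the coordinates of $a \in \FF_4$ in the basis $\FF_4 \setminus \FF_2$, so that $a_1a_2 = 1$ exactly when $a=1$. Put $V = \FF_4^3$ and $Z = \FF_2 \times \FF_4$. For $i \in \{0,1\}$, and for $v = (a,b,c)$ and $v' = (a',b',c')$ in $V$, define the bi-additive map
$$ f_i(v,v') = \left( a_1a_2' + \mathrm{Tr}(bc'), \ ab' + i(bb')^2 \right) \in Z.$$
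Let $G_i$ be the set $Z \times V$ with the product $(z,v)(z',v') = (z+z'+f_i(v,v'), v+v')$. The square of $(z,v)$ is the central element
$$ Q_i(v) = \left( a_1a_2 + \mathrm{Tr}(bc), \ b(a+i) \right).$$
The commutator map $f_i(v,v') + f_i(v',v)$ does not depend on $i$, so the two groups have the same subsets as conjugacy classes.

Let $\lambda$ be a character of $Z$, and let $R \subseteq V$ be the radical of the composite of $\lambda$ with the commutator map. The irreducible characters lying over $\lambda$ vanish off $Z \times R$. On that subgroup they are the functions $|V:R|^{1/2}\tilde{\lambda}$, where $\tilde{\lambda}$ runs over the linear characters extending $\lambda$. Such a character $\chi$ has indicator $\chi(1)\sum_v \lambda(Q_i(v))/64$. There are three cases.
\begin{itemize}
\item If $\lambda = 1$, we obtain the linear characters of $V$, which have indicator $1$.
\item If $\lambda \neq 1$ is trivial on $\FF_2$, then $R = \{(0,0,c)\}$, $\chi(1) = 4$, and $\sum_v \lambda(Q_i(v)) = 16$.
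\item If $\lambda$ is nontrivial on $\FF_2$, then $R=0$, $\chi(1) = 8$, and $\sum_v \lambda(Q_i(v)) = 8$.
\end{itemize}
In the last two cases, $f_0 = f_1$ on $R \times R$. So the two groups have the same irreducible characters, as functions on $Z \times V$, and all indicators equal $1$.

The element $(z,v)$ is strongly real in $G_i$ if and only if $v \in X_i + X_i$, where
$$ X_i = Q_i^{-1}(0) = \{ (a,0,c) \mid a \neq 1 \} \cup \{ (i,b,c) \mid b \neq 0, \ \mathrm{Tr}(bc) = i \}.$$
The set $X_0 + X_0$ contains no vector $(1,b,c)$ with $b \neq 0$. We claim that $X_1 + X_1$ contains every $v = (a,b,c)$. If $b=0$, write $a$ as a sum of two elements different from $1$. If $b \neq 0$ and $a \neq 0$, then $v = (a+1,0,c+c') + (1,b,c')$, where $c'$ is chosen with $\mathrm{Tr}(bc')=1$. If $b \neq 0$ and $a=0$, write $b = b'+b''$ with $b'$ and $b''$ nonzero. The sets $\{c' \mid \mathrm{Tr}(b'c')=1\}$ and $\{c'' \mid \mathrm{Tr}(b''c'')=1\}$ are non-parallel affine $\FF_2$-lines in $\FF_4$, so their sum contains $c$. This proves the claim.
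\end{proof}

Like Brauer's lemma, Theorem \ref{Main} is an equality of numbers, and we do not claim a canonical bijection. One question about complex characters also remains. We do not know whether the inequality of Corollary \ref{Unitary} holds in every finite group, or even whether a real element of odd order which is not strongly real always forces the existence of a quaternionic character. By Theorem \ref{Complex}, the difficulty lies entirely with elements $g$ inverted by some $t$ whose square is in the derived group of $C_G(g)$.

\end{document}
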